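# The defocusing logarithmic Schrödinger equation at large times: sharp strong convergence and the effect of noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carles and Gallagher proved that the rescaled density of a solution of the defocusing logarithmic Schrödinger equation converges weakly to a universal Gaussian. We prove that the convergence is strong, in every dimension. The relative entropy is $O(1/\ln t)$ and the $L^1$ distance is $O(1/\sqrt{\ln t})$, and both rates are optimal. We then determine the large-time behaviour of the stochastic equations of Cui and Sun in dimension $d\ge2$. Short-range conservative multiplicative noise preserves strong convergence to the Gaussian. Additive noise produces a different universal law: the mass travels radially at speed $\sqrt{2(d-1)\ln t}$, with profile proportional to $|y|^{1-d}\mathbf 1_{|y|<1}$.

## 1. Introduction

Let $\Sigma=\{u\in H^1(\mathbb R^d):|x|u\in L^2\}$. We consider

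$$du=\Big(\frac i2\Delta u-iu\ln|u|^2\Big)dt+\text{noise},\qquad u(0)=u_0\in\Sigma,$$

with $u_0$ deterministic. Other defocusing coefficients reduce to these by scaling. Let $\beta_k$ be independent real Brownian motions. We treat three cases.

* **(D)** There is no noise.
* **(M)** The noise is $i\sum_k g(|u|^2)u\,\phi_k\circ d\beta_k$. Here $g\in C_b^1(\mathbb R)$ and the $\phi_k$ are real, $\sup_{r\ge0}|rg'(r)|<\infty$, and $\sum_k(\|\phi_k\|_{H^1}^2+\|\phi_k\|_{W^{1,\infty}}^2)<\infty$. We also assume that, for some $\delta>0$,
$$\textstyle\sum_k(\phi_k^2+|\nabla\phi_k|^2)\le C\langle x\rangle^{-1-\delta}.$$
* **(A)** The noise is $\sum_k\phi_k\,d\beta_k$, with complex $\phi_k$ and $\sum_k\|\phi_k\|_\Sigma^2<\infty$. We put $q=\sum_k|\phi_k|^2$ and assume $Q=\int q>0$.

In each case there is a unique global adapted solution with continuous paths in $L^2$ and with $\mathbb E\sup_{t\le T}\|u(t)\|_\Sigma^p<\infty$ for all finite $T,p$. See [CG] for (D) and [CS, Theorem 1] for (M) and (A). In cases (D) and (M) the mass is conserved, and we normalize $\|u_0\|_2=1$. This costs only a time-dependent phase and a rescaling of the argument of $g$.

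Define $\tau$ by $\ddot\tau=1/\tau$, $\tau(0)=1$, $\dot\tau(0)=0$, and put

$$s=\dot\tau,\qquad \ell=\ln\tau=s^2/2,\qquad \omega=\dot\ell=s/\tau .$$

Then $\tau\sim t\sqrt{2\ln t}$, $\ell\sim\ln t$ and $\omega\sim1/t$ [CG]. Let

$$\gamma(y)=(2\pi)^{-d/2}e^{-|y|^2/2},\qquad R(t,y)=\tau^d|u(t,\tau y)|^2,\qquad \xi=\nabla u-i\omega xu .$$

The modulated energy of Carles and Gallagher is

$$\mathcal E=K+H,\qquad K=\tfrac12\|\xi\|_2^2,\qquad H=\int R\ln(R/\gamma).$$

### Previous results

In case (D), Carles and Gallagher [CG] proved that $\mathcal E$ is bounded, and that $R\to\gamma$ weakly in $L^1$ and in the Wasserstein distance $W_2$, without a rate. They obtained strong convergence for Gaussian data only.

Ferriere [F] proved the sharp rate $(\ln t)^{-1/2}$ in $W_1$, and noted that strong convergence had not been proved. These are still the results quoted in the 2026 account [CCF]. Chauleur [Ch] records the decay rate of the entropy as an open question. For isothermal fluids, weak convergence is due to Carles, Carrapatoso and Hillairet [CCH].

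With noise, well-posedness is due to Barbu, Röckner and Zhang [BRZ] and to Cui and Sun [CS]. I know of no earlier large-time asymptotics for these equations.

### New results

**Theorem 1.** *In case (D), for every $d\ge1$ and $t\ge2$,*

$$\mathcal E(t)\le C_d\,\frac{1+\mathcal E(0)}{\ln t}.$$

*Consequently $\|R-\gamma\|_1$, $\|\sqrt R-\sqrt\gamma\|_2$ and $W_2(R,\gamma)$ are $O((\ln t)^{-1/2})$. If the momentum $P=\operatorname{Im}\int\bar u_0\nabla u_0$ is nonzero, each of these three distances is also bounded below by a positive multiple of $(\ln t)^{-1/2}$ for large $t$.*

The same upper bounds hold for weak solutions of the isothermal Euler equations (Corollary 8).

**Theorem 2.** *In case (M), for $d\ge2$, $\varepsilon>0$ and $t\ge2$,*

$$\mathbb E\,\mathcal E(t)+\mathbb E\|R-\gamma\|_1^2\le C_\varepsilon(\ln t)^{-1/4+\varepsilon},\qquad \mathbb E\,W_2^2(R,\gamma)\le C_\varepsilon(\ln t)^{-1+\varepsilon}.$$

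**Theorem 3.** *In case (A), let $d\ge2$ and $V=V_T=\sqrt{2(d-1)\ln T}$. For every bounded continuous $F$, as $T\to\infty$,*

$$\frac1{QT}\int F\Big(\frac{x}{VT}\Big)|u(T,x)|^2dx\longrightarrow\frac1{|\mathbb S^{d-1}|}\int_{|y|<1}\frac{F(y)}{|y|^{d-1}}\,dy\quad\text{in }L^1(\Omega).$$

*Moreover, with $\hat x=x/|x|$,*

$$\mathbb E\|\nabla u(T)-iV\hat xu(T)\|_2^2=o(T\ln T),\qquad \mathbb E\|\nabla u(T)\|_2^2\sim2(d-1)\,Q\,T\ln T .$$

We do not claim that the rates in Theorem 2 are sharp, and we do not treat noise when $d=1$.

### Method and standard tools

Theorems 1 and 2 rest on a Morawetz inequality whose multiplier is the optimal transport map from a smoothed density to the Gaussian. Second time derivatives of $W_2$ were used for damped Euler equations by Carrillo, Choi and Tse [CCT]. Brenier maps were used as multipliers for positive tensors by Serre [S]. Here we must also control the third-order quantum term without losing the sharp constant. Theorem 3 uses an energy relative to a stationary radial outflow.

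Write $\operatorname{Ent}f=\int f\ln f$. We use the following facts; for the first three see [V].

1. *Gross's inequality:* $\int F^2\ln F^2\,\gamma-(\int F^2\gamma)\ln\int F^2\gamma\le2\int|\nabla F|^2\gamma$.
2. For a probability density $f$, each of $\frac12W_2^2(f,\gamma)$ (Talagrand), $\frac12\|f-\gamma\|_1^2$ (Pinsker) and $\|\sqrt f-\sqrt\gamma\|_2^2$ is at most $\int f\ln(f/\gamma)$.
3. *Brenier–McCann:* let $n,\nu$ be probability densities with finite second moments. The maximum $\mathcal C(n,\nu)$ of $\int x\cdot z\,d\pi$ over their couplings $\pi$ is attained by $z=\nabla\varphi(x)$ with $\varphi$ convex. The map is unique and stable under perturbation of $n$. Also $n=\nu(\nabla\varphi)\det D^2_{ac}\varphi$ holds $n$-a.e., where $D^2_{ac}\varphi$ is the absolutely continuous part of the Hessian.
4. [AGS, Proposition 8.1.8] Let a narrowly continuous curve of probability densities solve $\partial_tn+\operatorname{div}(nU)=0$ on $[0,T]$. Suppose $U$ and $\nabla U$ are locally bounded and $\iint n|U|<\infty$. Then the flow of $U$ exists on $[0,T]$ for $n_0$-a.e. starting point, and it pushes $n_0$ to $n_t$.

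## 2. Balance laws

Put

$$\rho=|u|^2,\quad j=\operatorname{Im}(\bar u\nabla u),\quad S=\operatorname{Re}(\nabla u\otimes\nabla\bar u),\quad E=\tfrac12\|\nabla u\|_2^2+\operatorname{Ent}\rho .$$

In case (M) let $\theta_k=g(\rho)\phi_k$, and in case (D) let $\theta_k=0$. In both cases set $q=f=0$. In case (A) let $f=\sum_k\operatorname{Im}(\bar\phi_k\nabla\phi_k)$, so that $\langle x\rangle f\in L^1$.

**Lemma 4.** *Let $\psi(t,x)$ be locally Lipschitz, with $|\psi|+|\partial_t\psi|\le C\langle x\rangle^2$ and $|\nabla\psi|\le C\langle x\rangle$. Let $b(t,x)$ be a smooth vector field with $|b|+|\partial_tb|\le C\langle x\rangle$ and bounded spatial derivatives of orders $1,2,3$. Then*

$$d\!\int\psi\rho=\int(\rho\,\partial_t\psi+j\cdot\nabla\psi+\psi q)\,dt+dM_\psi,\tag{1}$$

$$d\!\int b\cdot j=\int\big(j\cdot\partial_tb+Db:S+\rho\,(1-\tfrac14\Delta)\operatorname{div}b+b\cdot f\big)dt+dM_b.\tag{2}$$

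*In cases (D) and (M), $M_\psi=0$, $dM_b=\sum_k(\int\rho\, b\cdot\nabla\theta_k)\,d\beta_k$, and*

$$\mathbb EE(t)=E(0)+N(t),\qquad N(t):=\frac12\sum_k\mathbb E\int_0^t\!\!\int\rho|\nabla\theta_k|^2.\tag{3}$$

*In case (A),*

$$dM_\psi=2\sum_k\Big(\operatorname{Re}\!\int\psi\bar u\phi_k\Big)d\beta_k,\qquad dM_b=\sum_k\Big(\operatorname{Im}\!\int\bar u\,(2b\cdot\nabla\phi_k+\phi_k\operatorname{div}b)\Big)d\beta_k,$$

$$\mathbb EE(t)\le E(0)+Ct+\mathbb E\int_0^t\!\!\int q\ln(1+\rho).\tag{4}$$

*Proof.* For $u\in\Sigma$ we have $u\ln\rho\in L^2$ and $\rho\ln\rho\in W^{1,1}$, with polynomial bounds in $\|u\|_\Sigma$. The noise coefficients lie in $H^1$. For smooth compactly supported test functions we may therefore mollify the equation, apply Itô's formula and remove the mollifier.

The logarithm contributes nothing to (1). To (2) it contributes $\int\ln\rho\,\operatorname{div}(b\rho)=\int\rho\operatorname{div}b$. In case (M), the Itô terms cancel the Stratonovich correction $-\frac12\sum\theta_k^2u$ in both identities. General test functions follow by approximation.

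For the energy, let $u_h=u(\cdot+he_l)$ and $z=u_h-u$, and apply Itô's formula to $\|z\|_2^2/(2h^2)$. The logarithm contributes the integral of

$$h^{-2}(\ln\rho_h-\ln\rho)\operatorname{Im}(u\bar z).$$

By the Cazenave–Haraux inequality (see [CG, §2]), this has modulus at most $4|z/h|^2$. The noise (M) contributes the integral of

$$\tfrac12h^{-2}\textstyle\sum_k(\theta_{k,h}-\theta_k)^2\operatorname{Re}(u_h\bar u).$$

This has modulus at most $C(|z/h|^2+|u||u_h|)$, because $(|u|+|u_h|)\,|g(\rho_h)-g(\rho)|\le C|z|$.

Now $z/h\to\partial_lu$ in $L^2(\Omega\times[0,t]\times\mathbb R^d)$, so Vitali's theorem applies. The increment of $\frac12\mathbb E\|\nabla u\|_2^2$ is therefore $-\mathbb E\iint j\cdot\nabla\rho/\rho$, plus $N(t)$ in case (M) or $\frac t2\sum\|\nabla\phi_k\|_2^2$ in case (A).

Next apply Itô's formula to $\int F_\epsilon(\rho)$, where $F_\epsilon(0)=0$ and $F_\epsilon'(r)=\ln\frac{r+\epsilon}{1+\epsilon r}$. We have $0\le rF_\epsilon''\le1$, $|F_\epsilon'|\le|\ln r|$ and $F'_\epsilon\le\ln(1+r)$. The drift is $\int F_\epsilon''(\rho)\,j\cdot\nabla\rho$, plus at most $\int q(\ln(1+\rho)+2)$ in case (A).

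Let $\epsilon\to0$ by dominated convergence, and add the two relations and the mass balance. The terms $j\cdot\nabla\rho/\rho$ cancel, which gives (3) and (4). ∎

Sections 3–5 concern cases (D) and (M). We write $\bar{\mathcal E},\bar K,\bar H$ for the expectations of $\mathcal E,K,H$. We have

$$\mathcal E=E-\omega\int x\cdot j+\frac{1+s^2}{2\tau^2}\int|x|^2\rho+d\,\ell+\frac d2\ln2\pi .$$

Use (1) with $\psi=|x|^2$, (2) with $b=x$, and $\dot\omega+\omega^2=\tau^{-2}$. This gives the identity of [CG] with a source term:

$$\frac d{dt}\bar{\mathcal E}=\dot N-2\omega\bar K.\tag{5}$$

This identity dissipates only $K$. The next section supplies the missing control of $H$.

## 3. A Morawetz inequality from optimal transport

Constants in Sections 3 and 4 depend only on $d$.

**Lemma 5.** *There is a smooth, even, positive probability density $G$, with finite moments of all orders, such that*

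$$|\partial^\alpha G|\le C_\alpha G,\qquad|\nabla G|\le G,\qquad|\Delta G|\le2G,$$

*and, for all $u\in\Sigma$,*

$$0\le\operatorname{Ent}\rho-\operatorname{Ent}(G*\rho)\le C\|\nabla|u|\|_2^2.\tag{6}$$

*Proof.* Let $G$ be the image of $\gamma$ under $\Theta(z)=L(\sinh z_1,\dots,\sinh z_d)$. For $L=1$, each factor of $G$ is

$$(2\pi(1+x^2))^{-1/2}\exp\big(-\tfrac12\operatorname{arsinh}^2x\big).$$

All derivatives of positive order of its logarithm are bounded. So the pointwise bounds hold for large $L$.

The first inequality in (6) is Jensen's. For the second, apply Gross's inequality to $z\mapsto|u|(x-\Theta(z))$ and integrate in $x$. The resulting constant is $2L^2\int\cosh^2(z_1)\,\gamma<\infty$. ∎

Set

$$n=G*\rho,\qquad m=G*j,\qquad U=m/n,\qquad p=n-\tfrac14\Delta n .$$

Then $p$ is a probability density, and

$$|p-n|\le n/2,\qquad|\nabla n|\le n\le2p.\tag{7}$$

Thus smoothing at a fixed scale makes the total pressure $p$, including its quantum part, positive.

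**Proposition 6.** *Let $c(t)=\mathbb E\,\mathcal C(n_t,\gamma)$, and let $\nabla\varphi_t$ be the corresponding optimal map. Then $c$ is locally Lipschitz, and $\dot c=\mathbb E\int m\cdot\nabla\varphi$ for a.e. $t$. In the sense of distributions,*

$$\tau\ddot c\ \ge\ d+d\,\ell+\mathbb E\operatorname{Ent}n-\operatorname{Ent}\gamma-C\tau^{-1/2}.\tag{8}$$

*Proof.* **Step 1: trajectories.** Put $\Pi=G*S-m\otimes m/n$. By Cauchy–Schwarz, $\Pi$ is positive semidefinite and $(G*|j|)^2\le n\,G*|\nabla u|^2$. Lemma 5 then gives $|\Pi|+|\nabla\Pi|\le C\,G*|\nabla u|^2$. Hence $\Pi$ and $p$ are smooth and belong to $W^{1,1}$.

Let $\sigma_k=G*(\rho\nabla\theta_k)$. Lemma 4 gives

$$\partial_tn+\operatorname{div}(nU)=0,\qquad dU+(U\cdot\nabla)U\,dt=-\frac{\operatorname{div}\Pi+\nabla p}{n}\,dt+\sum_k\frac{\sigma_k}n\,d\beta_k .$$

By fact 4, the flow $X_t$ of $U$ pushes $n_0$ to $n_t$. Regard $X$ as an adapted process on $\Omega\times\mathbb R^d$ with the measure $\mathbb P\otimes n_0$, and write $\mathbf E$ for expectation on this space. Since $X$ is $C^1$ in time, the Itô–Wentzell formula has no correction terms:

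$$d\dot X_t=A_t\,dt+dM_t,\qquad A_t=-\frac{\operatorname{div}\Pi+\nabla p}{n}(t,X_t).$$

Both $\mathbf E|A_t|$ and $\mathbf E|\dot X_t|^2\le\mathbb E\|\nabla u\|_2^2$ are locally bounded. The process $M$ is a square-integrable martingale, since $\int|\sigma_k|^2/n\le\int\rho|\nabla\theta_k|^2$.

**Step 2: differentiation.** Let $\nu$ be either $\gamma$, or $\gamma$ conditioned on a centred ball of radius at least $1$. Let $\nabla\varphi_t$ be the optimal map from $n_t$ to $\nu$. Put $Z_t=\nabla\varphi_t(X_t)$ and $c_\nu(t)=\mathbf E[X_t\cdot Z_t]$. By the stability of optimal maps, $Z$ is measurable and adapted.

For each realization of the noise, $(X_{t'},Z_t)$ is a coupling of $n_{t'}$ and $\nu$. Therefore

$$c_\nu(t')\ge\mathbf E[X_{t'}\cdot Z_t],\qquad\text{with equality at }t'=t.$$

The curve $t\mapsto X_t$ is locally Lipschitz in $L^2$. So $c_\nu$ is locally Lipschitz, and $\dot c_\nu=\mathbf E[\dot X_t\cdot Z_t]$ a.e. Taking $\nu=\gamma$ proves the first two assertions.

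Now let $\nu$ have compact support, so that $Z$ is bounded. Future increments of $M$ are orthogonal to $Z_t$. Hence, for $h>0$ and a.e. $t$,

$$c_\nu(t+h)-c_\nu(t)-h\dot c_\nu(t)\ge\int_t^{t+h}(t+h-r)\,\mathbf E[A_r\cdot Z_t]\,dr .$$

Multiply by $2/h^2$ and let $h\to0$. The left side tends to $\ddot c_\nu$ in distributions. The right side tends to $\mathbf E[A_t\cdot Z_t]$ in $L^1_{\rm loc}$, by continuity of translations in $L^1$. Since $\nabla\varphi$ is bounded and $D^2\varphi$ is a positive semidefinite measure, integration by parts gives

$$\ddot c_\nu\ge\mathbb E\Big(\int\Pi:D^2\varphi+\int p\,\Delta\varphi\Big)\ge\mathbb E\int p\,\Delta\varphi.\tag{9}$$

**Step 3: the pressure term.** On its support, write $\nu(z)=e^{-|z|^2/2-a_\nu}$. For $\sigma>0$, the inequality $\operatorname{tr}B\ge d+\ln\det B$ and the Monge–Ampère equation give

$$\sigma\Delta_{ac}\varphi\ge d+d\ln\sigma+\ln n+\tfrac12|\nabla\varphi|^2+a_\nu .$$

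Integrate against $p$, using

$$\int p\ln n=\operatorname{Ent}n+\frac14\int\frac{|\nabla n|^2}{n}\ge\operatorname{Ent}n,\qquad\int n\big(\tfrac12|\nabla\varphi|^2+a_\nu\big)=-\operatorname{Ent}\nu .$$

We obtain

$$\sigma\int p\,\Delta\varphi\ge d+d\ln\sigma+\operatorname{Ent}n-\operatorname{Ent}\nu+\frac12\int(p-n)|\nabla\varphi|^2 .$$

For $\Lambda>0$, split $\frac12|z|^2=\chi_1+\chi_2$ with $\chi_1=\frac12\min(|z|,\Lambda)^2$. The function $\chi_1$ is $\Lambda$-Lipschitz, so $|D(\chi_1(\nabla\varphi))|\le\Lambda\,\Delta\varphi$ as measures. By (7),

$$\Big|\int(p-n)\chi_1(\nabla\varphi)\Big|=\frac14\Big|\int\nabla n\cdot D(\chi_1(\nabla\varphi))\Big|\le\Lambda\int p\,\Delta\varphi,$$

$$\Big|\int(p-n)\chi_2(\nabla\varphi)\Big|\le\frac12\int\chi_2\,\nu\le\frac C\Lambda .$$

Choose $\Lambda=\sqrt\tau/2$ and $\sigma=\tau-\Lambda$, so that $\ln\sigma\ge\ell-\tau^{-1/2}$. Then

$$\tau\int p\,\Delta\varphi\ge d+d\,\ell+\operatorname{Ent}n-\operatorname{Ent}\nu-C\tau^{-1/2}.$$

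Insert this in (9) and let the radius of the ball tend to infinity. Then $\operatorname{Ent}\nu\to\operatorname{Ent}\gamma$. Also $c_\nu\to c$ locally uniformly, because $W_2(\nu,\gamma)\to0$. This proves (8). ∎

## 4. Proof of Theorem 1

Put $\mathcal N(t)=1+\mathcal E(0)+N(t)$.

**Proposition 7.** *In cases (D) and (M), for $t>0$ and $0<t_1<t_2$,*

$$\mathbb E\,W_2^2(R(t),\gamma)\le C\,\frac{\mathcal N(t)}{\ell(t)},\qquad\int_{t_1}^{t_2}\bar{\mathcal E}\,\omega\,dt\le C\mathcal N(t_2)+C\int_{t_1}^{t_2}\frac{\mathcal N}{\ell}\,\omega\,dt.\tag{10}$$

*Proof.* Let $\tilde n(y)=\tau^dn(\tau y)$, and define

$$w=\tfrac12\,\mathbb EW_2^2(\tilde n,\gamma)=\tfrac12\,\mathbb E\int n\,|x/\tau-\nabla\varphi|^2,$$

$$D=\mathbb E\operatorname{Ent}\rho-\operatorname{Ent}\gamma+d\,\ell+\frac c\tau-d,\qquad J=\tfrac12\mathbb E\|\nabla u\|_2^2-s\dot c+\tfrac d2s^2 .$$

Expanding the square in $w$ gives

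$$D+w=\bar H+\frac1{2\tau^2}\int|x|^2G\ \ge\ \bar H.\tag{11}$$

If $\operatorname{Ent}\rho$ is replaced by the smaller quantity $\operatorname{Ent}n$, then $D$ becomes $\mathbb E\int\tilde n\ln(\tilde n/\gamma)-w$. So $D\ge0$ by Talagrand's inequality. Since $\int n|U|^2\le\|\nabla u\|_2^2$ and $\int n|\nabla\varphi|^2=d$, we also have, for a.e. $t$,

$$J\ge\tfrac12\,\mathbb E\int n\,|U-s\nabla\varphi|^2\ge0.\tag{12}$$

The Lyapunov functional is

$$J+D=\mathbb EE-s\dot c+\frac c\tau+2d\,\ell-d-\operatorname{Ent}\gamma .$$

Use (3), (8), (6) and $|\nabla|u||\le|\xi|$. In distributions,

$$\frac d{dt}(J+D)=\dot N-\omega\Big(\tau\ddot c+\frac c\tau-2d\Big)\le\dot N-\omega D+C\omega\bar K+C\omega\tau^{-1/2}.$$

By (11), the initial value of $J+D$ is at most $\mathcal E(0)+C$. By (5), $\bar{\mathcal E}(t)+2\int_0^t\omega\bar K\le\mathcal N(t)$. Also $\int_0^\infty\omega\tau^{-1/2}dt=2$. Hence, for a.e. $t$,

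$$J(t)+\bar K(t)+\int_0^t(D+\bar K)\,\omega\,dt'\le C\mathcal N(t).\tag{13}$$

By (12), the velocity $U$ stays close to $s\nabla\varphi$. It also stays close to $sx/\tau=\omega x$. Indeed

$$m-\omega xn=G*\operatorname{Im}(\bar u\xi)-\omega\,(xG)*\rho$$

and $\omega\le1$, so Cauchy–Schwarz gives $\int n|U-\omega x|^2\le C(K+1)$. By the triangle inequality and (13),

$$s^2w\le C(J+\bar K+1)\le C\mathcal N .$$

The bound $s^2w\le C\mathcal N$ extends to all $t$ by continuity.

Since $s^2=2\ell$ and $W_2(R,\tilde n)\le C/\tau$, the first bound in (10) follows. The second follows from (13) and $\bar{\mathcal E}\le\bar K+D+w$. ∎

*Proof of Theorem 1.* Here $N=0$, and $\mathcal E$ is nonincreasing by (5). Choose $t_1$ with $\ell(t_1)=\ell(t)/2$. Since $\omega=\dot\ell$, (10) gives

$$\tfrac12\ell(t)\,\mathcal E(t)\le\int_{t_1}^t\mathcal E\,\omega\,dt'\le C(1+\mathcal E(0)).$$

Together with fact 2, this proves the upper bounds.

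For the lower bounds, Lemma 4 gives

$$\int yR=\frac1\tau\Big(Pt+\int x|u_0|^2\Big)=\frac{P+o(1)}{\sqrt{2\ln t}}.$$

The modulus of this vector is a lower bound for $W_2(R,\gamma)$. Moreover, for every $\Lambda>0$,

$$\Big|\int yR\Big|\le\Lambda\|R-\gamma\|_1+\|\sqrt R-\sqrt\gamma\|_2\Big(2\int_{|y|>\Lambda}|y|^2(R+\gamma)\Big)^{1/2}.$$

Convergence in $W_2$ makes the last integral arbitrarily small when $\Lambda$ and $t$ are large. By the upper bound on $\|\sqrt R-\sqrt\gamma\|_2$, the last term can then be absorbed if $P\ne0$. Thus

$$(\ln t)^{-1/2}\lesssim\|R-\gamma\|_1\le2\|\sqrt R-\sqrt\gamma\|_2.\qquad∎$$

**Corollary 8.** *Let $(\rho,j)$ be a global distributional solution of*

$$\partial_t\rho+\operatorname{div}j=0,\qquad\partial_tj+\operatorname{div}(j\otimes j/\rho)+\nabla\rho=0$$

*with unit mass, weakly continuous in time in $L^1$. Suppose that $\int(|x|^2\rho+\rho|\ln\rho|+|j|^2/\rho)$ is locally bounded and that $\int|j|^2/(2\rho)+\operatorname{Ent}\rho$ is nonincreasing. Then the upper bounds of Theorem 1 hold, with $K=\int|j-\omega x\rho|^2/(2\rho)$.*

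*Proof.* Repeat the argument with $S=j\otimes j/\rho$, with $\operatorname{tr}S$ in place of $|\nabla u|^2$, and with the kernel $G_\epsilon=\epsilon^{-d}G(\cdot/\epsilon)$. The identities involving $E$ become inequalities in the required direction. Now $p=n$, so Step 3 has no error term.

In place of (6), keep the term $\int_0^t\omega\,(\operatorname{Ent}\rho-\operatorname{Ent}(G_\epsilon*\rho))$ and add it to $\mathcal N(t)$. For fixed $t$ it tends to $0$ as $\epsilon\to0$, by lower semicontinuity of the entropy and dominated convergence. ∎

## 5. Proof of Theorem 2

We must bound the injected energy $N$. The assumptions in (M) give

$$\dot N\le C\,\mathbb E\int\langle x\rangle^{-1-\delta}(\rho+|\xi|^2).\tag{14}$$

Let $\tilde j=j-\omega x\rho=\operatorname{Im}(\bar u\xi)$. Subtracting (1), with $\psi=\omega\,b\cdot x$, from (2) gives

$$\frac d{dt}\mathbb E\!\int b\cdot\tilde j=\mathbb E\!\int\Big[\big(\partial_tb+\omega(x\cdot\nabla)b-\omega b\big)\cdot\tilde j+Db:\operatorname{Re}(\xi\otimes\bar\xi)+\Big((1-\tfrac14\Delta)\operatorname{div}b-\frac{x\cdot b}{\tau^2}\Big)\rho\Big].$$

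Let $a$ be radial with $a'(r)=\int_0^r\langle z/L\rangle^{-1-\delta}dz$. For $L$ fixed and large,

$$|\nabla a|+\langle x\rangle|D^2a|+|D^3a|\le C,\qquad D^2a\ge\langle x\rangle^{-1-\delta}I,\qquad|\Delta^2a|\le2\Delta a .$$

The last bound holds for $L=1$ with some constant, and rescaling divides that constant by $L^2$.

Take $b=\chi(x/(\Gamma t))\nabla a$, where $\Gamma\ge1$ and $\chi$ is smooth with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$. Put

$$\mu(t)=\mathbb E\int_{|x|<2\Gamma t}\rho .$$

For $t\ge t_0(\Gamma)$, the following bounds hold with constants independent of $\Gamma$:

* the coefficient of $\tilde j$ is $O(\omega)$;
* the terms of $Db$ and $\Delta\operatorname{div}b$ containing a derivative of $\chi$ are $O(\omega/\Gamma)$;
* $|x\cdot b|/\tau^2\le C\Gamma t/\tau^2\le C\omega$.

The region $|x|>\Gamma t$ contributes at most $C(\Gamma t)^{-1-\delta}(1+\bar K)$ to (14). Let $B=C_1\mathbb E\int b\cdot\tilde j$, with $C_1$ large and independent of $\Gamma$. Then

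$$\dot N\le\dot B+C\omega\big(\sqrt{\bar K\mu}+\bar K/\Gamma+\mu\big)+Ct^{-1-\delta}.$$

Fixing $\Gamma$ large, we get

$$\dot N\le\dot B+\omega(\bar K+C\mu)+Ct^{-1-\delta},\qquad|B|\le\tfrac12\bar K+C\mu.\tag{15}$$

In the variable $y$, the ball defining $\mu$ has radius $O(\ell^{-1/2})$. Since $d\ge2$, its Gaussian measure is $O(1/\ell)$. Apply the inequality $\int FR\le H+\ln\int e^F\gamma$, with $F$ equal to $1/\varepsilon$ times the indicator of this ball. This gives

$$\mu\le\varepsilon\bar H+C_\varepsilon/\ell.\tag{16}$$

In particular $|B|\le\frac12\bar{\mathcal E}+C/\ell$. Combining (5) and (15), for $t_0\le t_1\le t_2$ we obtain

$$\bar{\mathcal E}(t_2)+\int_{t_1}^{t_2}\omega\bar K\le C\bar{\mathcal E}(t_1)+C\int_{t_1}^{t_2}\omega\mu+\frac C{\ell(t_1)}.\tag{17}$$

We may assume $\ell(t_0)\ge2$. By (5) and (17), $\mathcal N(t)\le C+C\int_{t_0}^t\omega\mu$. Then (16) and (10) give

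$$\mathcal N(t)\le C_\varepsilon\ln\ell(t)+C\varepsilon\,\mathcal N(t)+C\varepsilon\int_{t_0}^t\frac{\mathcal N}{\ell}\,\omega\,dt'.$$

By Gronwall's lemma, after renaming $\varepsilon$, we have $\mathcal N\le C_\varepsilon\ell^\varepsilon$ for every $\varepsilon>0$. The $W_2$ estimate now follows from (10).

For every $r>0$, an optimal coupling gives

$$\int_{B_r}R\le\int_{B_{2r}}\gamma+r^{-2}W_2^2(R,\gamma).$$

Taking $r=\ell^{-1/4}$, we get $\mu\le C_\varepsilon\ell^{\varepsilon-1/2}$ for large $t$.

Finally, let $\ell=\ell(t_2)$ and average (17) over $\ell(t_1)\in[\ell-\ell^{1/4},\ell]$. By (10),

$$\bar{\mathcal E}(t_2)\le C_\varepsilon\big(\ell^{-1/4}\ell^\varepsilon+\ell^{1/4}\ell^{\varepsilon-1/2}\big)\le C_\varepsilon\ell^{\varepsilon-1/4}.$$

Pinsker's inequality completes the proof. ∎

## 6. Proof of Theorem 3

Write $r=|x|$. Constants may now depend on $u_0$ and on the noise.

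### Step 1: energy relative to a radial outflow

Define

$$v(r)=\sqrt{(d-1)\ln(1+r^2/L^2)},\qquad\nabla a=v\,\hat x,\qquad\zeta=\nabla u-iv\hat xu .$$

The function $a$ is smooth, and

$$vv'=\frac{(d-1)r}{L^2+r^2}\le\frac{d-1}r,\qquad v'\le\frac vr,\qquad v'\asymp\frac1{\langle r\rangle\langle v\rangle}.$$

For $L=1$ we have $|\Delta^2a|\le C\langle v\rangle\langle r\rangle^{-3}\le Cv'$. By scaling, we can fix $L$ so large that $|\Delta^2a|\le2v'$. Then

$$\Delta a-v^2v'-\tfrac14\Delta^2a=v'+v\Big(\frac{d-1}r-vv'\Big)-\tfrac14\Delta^2a\ge\tfrac12v'.$$

Consider

$$\mathcal F=E-\int\nabla a\cdot j+\int v^2\rho=\tfrac12\|\zeta\|_2^2+\int\rho\ln\big(\rho\,\langle x/L\rangle^{d-1}\big).$$

Let $\zeta_r$ and $\zeta_\perp$ be the radial and tangential parts of $\zeta$. Then

$$D^2a:S-2D^2a(\nabla a,j)+v^2v'\rho=v'|\zeta_r|^2+\frac vr|\zeta_\perp|^2 .$$

Also $q\ln(1+\rho)\le q\ln(1+4q/v')+\frac14v'\rho$. The first term on the right is integrable, because $\sqrt q\in\Sigma$. Hence Lemma 4, with $b=\nabla a$ and $\psi=v^2$, gives

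$$\mathbb E\mathcal F(t)+\mathbb E\int_0^t\!\!\int\mathcal D\le C(1+t),\qquad\mathcal D:=v'|\zeta_r|^2+\frac vr|\zeta_\perp|^2+\tfrac14v'\rho.\tag{18}$$

### Step 2: the velocity

Let $T$ be large and $t\le T$. Put $\Theta^2=1+T^{-1}\sup_{t\le T}\mathbb E\|\nabla u\|_2^2$. By (1),

$$\mathbb E\int\rho=\|u_0\|_2^2+Qt,\qquad\mathbb E\int r\rho\le CT^2\Theta .$$

Since $\ln_+(r/T)\le\ln\Theta+r/(T\Theta)$, it follows that

$$\mathbb E\int\rho\ln_+(r/T)\le CT(1+\ln\Theta).$$

The function $\Psi=\langle x/L\rangle^{1-d}\min\{(T/r)^{1/2},(T/r)^2\}$ has integral $O(T)$. From $\rho\ln(\rho/\Psi)\ge-\Psi$ we get

$$\int\rho\ln\big(\rho\langle x/L\rangle^{d-1}\big)\ge\frac12\int\rho\ln_+\frac Tr-2\int\rho\ln_+\frac rT-CT .$$

Inserting this in (18) yields

$$\mathbb E\|\zeta(t)\|_2^2+\mathbb E\int\rho(t)\Big|\ln\frac rT\Big|+\mathbb E\int_0^t\!\!\int\mathcal D\le CT(1+\ln\Theta).$$

Now $|\nabla u|^2\le2|\zeta|^2+2v^2\rho$ and $v^2\le C(\ln T+\ln_+(r/T))$. So $\Theta^2\le C(\ln T+\ln\Theta)$, which forces $\Theta^2\le C\ln T$. Therefore

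$$\sup_{t\le T}\mathbb E\Big(\|\zeta(t)\|_2^2+\int\rho(t)\Big|\ln\frac rT\Big|\Big)+\mathbb E\int_0^T\!\!\int\mathcal D\le CT\ln\ln T.\tag{19}$$

We claim that for every $\alpha\ge1$,

$$\sup_{t\le T}\mathbb E\int|v/V-1|^\alpha\rho(t)=o(T).\tag{20}$$

Fix a small $\varepsilon>0$ and split space into three regions.

* On $T^{1-\varepsilon}\le r\le T^{1+\varepsilon}$, we have $|v/V-1|\le2\varepsilon$ for large $T$.
* On the rest of $\{r\le T^2\}$, the ratio $v/V$ is bounded, and the expected mass is $o(T)$ by (19).
* On $r>T^2$, we have $|v/V-1|^\alpha\le Cr/T^2$, which contributes $O(\Theta)$.

This proves (20). The two gradient statements of Theorem 3 follow from (19) and (20).

### Step 3: isotropy

Let $Y=Y(\hat x)$ be a real spherical harmonic, with spherical mean $\bar Y$. We claim that

$$\mathbb E\Big|\int Y\rho(T)-QT\,\bar Y\Big|=o(T).\tag{21}$$

For bounded $\psi$, (19) gives

$$\mathbb EM_\psi(T)^2\le C\|\psi\|_\infty^2\,\mathbb E\int_0^T\!\!\int\langle x\rangle^{-2}\rho\le C\|\psi\|_\infty^2\,T\ln\ln T.\tag{22}$$

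With (1), this proves (21) for constant $Y$.

Otherwise $\bar Y=0$ and $-\Delta_{\mathbb S^{d-1}}Y=(d-1)(1+\kappa)Y$ for some $\kappa\ge0$. Let $h$ be smooth and equal to $r\,v^\kappa Y$ for $r\ge1$. In that region,

$$\partial_rh=v^\kappa Y+O(v^{\kappa-2}),\qquad|\nabla h|\le Cv^\kappa,\qquad|\Delta^2h|\le Cv^\kappa r^{-3},$$

$$\partial_r^2h=\frac{\kappa(d-1)v^{\kappa-2}Y+O(v^{\kappa-4})}r,\qquad\Delta h=\frac{-\kappa(d-1)v^\kappa Y+O(v^{\kappa-2})}r .$$

The mixed radial–tangential entries of $D^2h$ are $O(v^{\kappa-2}/r)$, and the tangential entries are $O(v^\kappa/r)$. The exponent $\kappa$ makes the leading terms cancel:

$$v^2\partial_r^2h+\Delta h=O(v^{\kappa-2}/r).$$

Substitute $\nabla u=\zeta+iv\hat xu$. For $r\ge1$ we obtain

$$\big|D^2h:S+\rho(\Delta h-\tfrac14\Delta^2h)\big|\le\frac{Cv^\kappa}r\Big(\frac{\rho+|\zeta|^2}{v^2}+\frac{|u||\zeta|}v+|\zeta_\perp|^2\Big)\le C\langle v\rangle^\kappa\mathcal D .$$

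The final bound also holds for $r\le1$, where $\mathcal D\gtrsim\rho+|\nabla u|^2$.

On $r\le T^2$ we have $\langle v\rangle\le CV$. On $r>T^2$ we have $\langle v\rangle^\kappa\mathcal D\le CT^{-1}(\rho+|\zeta|^2)$. So (19) gives

$$\mathbb E\int_0^T\!\!\int\langle v\rangle^\kappa\mathcal D\le CV^\kappa T\ln\ln T.$$

By (20),

$$\mathbb EM_{\nabla h}(T)^2\le C\,\mathbb E\int_0^T\!\!\int\langle v\rangle^{2\kappa}\rho\le CV^{2\kappa}T^2.$$

Thus (2), with $b=\nabla h$, yields

$$\mathbb E\Big|\int\nabla h\cdot j(T)\Big|\le CV^\kappa T\ln\ln T=o(V^{\kappa+1}T).$$

On the other hand,

$$\nabla h\cdot j=v^{\kappa+1}Y\rho+O\big(\langle v\rangle^\kappa(\rho+|u||\zeta|)\big).$$

Divide by $V^{\kappa+1}$ and use (19) and (20). This proves (21).

### Step 4: the profile

Let $\eta\in C_c^\infty(0,\infty)$ and define

$$\psi(t,x)=\Big[\eta\Big(\frac r{VT}+1-\frac tT\Big)-\eta\Big(1-\frac tT\Big)\Big]Y(\hat x).$$

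This function is Lipschitz, and

$$|\psi|\le C\min\Big(1,\frac r{VT}\Big),\qquad|\nabla\psi|\le\frac C{VT},\qquad\partial_t\psi+V\partial_r\psi=\frac1T\,\eta'\Big(1-\frac tT\Big)Y .$$

Apply (1) on $[0,T]$. The initial term and the source term are $O(1)$. The martingale is $o(T)$ in $L^1(\Omega)$ by (22). Replacing $j$ by $V\hat x\rho$ costs at most

$$\frac C{VT}\,\mathbb E\int_0^T\!\!\int\big(|u||\zeta|+|v-V|\rho\big)=o(T),$$

by (19) and (20). Using (21) at each time, we conclude that in $L^1(\Omega)$,

$$\frac1{QT}\int\eta\Big(\frac r{VT}\Big)Y\rho(T)\longrightarrow\bar Y\int_0^1\eta'(1-z)\,z\,dz=\bar Y\int_0^1\eta .$$

This is the asserted limit for $F(y)=\eta(|y|)Y(\hat y)$.

Linear combinations of such functions approximate every element of $C_c(\mathbb R^d\setminus\{0\})$ uniformly. The normalized total mass tends to $1$ in $L^1(\Omega)$, and the limit measure is a probability measure on $\mathbb R^d\setminus\{0\}$. The convergence therefore extends to all bounded continuous $F$. ∎
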